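\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\RC{\mathbb{R}_{C}}
\newcommand\RH{\mathbb{R}_{H}}
\newcommand\RS{\mathbb{R}_{\Sigma}}
\newcommand\RD{\mathbb{R}_{D}}
\newcommand\RT{\mathbb{R}_{T}}
\newcommand\Lev[1]{\mathbb{Q}^{(#1)}}
\newcommand\Prop{\mathrm{Prop}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\XI{X_{\mathcal I}}
\newcommand\Xc{X_{\mathrm{ctbl}}}
\newcommand\Xn{X_{\mathrm{nwd}}}

\title{Separating the Real Numbers of Homotopy Type Theory\\ from Sierpi\'nski-Valued Cuts}
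\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homotopy type theory has two small, Cauchy complete types of real numbers that need no choice. One is the free Cauchy completion of the rationals. The other consists of the Dedekind cuts with values in the Sierpi\'nski type. The first embeds in the second, and the known models separating Cauchy from Dedekind reals left open whether this embedding is onto.

We show that it need not be. It is even consistent that every function from the second type to the first is constant. In the other direction, the two types agree whenever semi-decidable propositions are closed under countable disjunction.

We also show that every nonzero ordinal is, in some model, the exact number of times that limits must be added to the rationals before they become complete. Finally, we deduce that no propositional geometric theory presents the free completion, whether its truth values are arbitrary or Sierpi\'nski-valued. This excludes descriptions by cuts, filters and sequences of approximations all at once.
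\end{abstract}

\section{Introduction} \label{sec:introduction}

Without countable choice, the constructions of the real numbers come apart. The quotient $\RC$ of the rational Cauchy sequences need not even be Cauchy complete \cite{Lubarsky}. The HoTT book \cite[\S 11.3]{HoTT} repairs this by making the limit operation a constructor of a higher inductive-inductive type, which we write $\RH$. Gilbert \cite{Gilbert} develops this construction as the free completion of a premetric space. He uses its induction principle to show that comparisons between a real and a rational take their values in the Sierpi\'nski type $\Sigma$ of the partiality monad \cite{Partiality}.

The Dedekind reals depend on a choice of truth values for the cuts. Allowing all propositions gives a type $\RD$. The smallest choice offered in \cite[\S 11.2]{HoTT} is the initial $\sigma$-frame, which is $\Sigma$, and it gives a type $\RS$. Thus
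\[ \RC \subseteq \RH \subseteq \RS \subseteq \RD . \]
The first inclusion can be strict by Lubarsky's theorem, and the last is strict in sheaves on the real line \cite{FourmanHyland,EscardoSimpson}. The middle inclusion compares two objects that are both generated from decidable data by countable operations. If it were an equality, the inductive-inductive definition could be replaced by a definition with cuts. The book does not expect its Cauchy and Dedekind reals to agree in general \cite[\S 11.4]{HoTT}, but for cuts in $\Sigma$ we know of no earlier proof. Sheaves on the real line do not help, because there $\Sigma$ consists of the decidable propositions and $\RH=\RS$.

Our main tool is the one used throughout \cite{Gilbert}: a property of all elements of the free completion is proved by checking it on rationals and on limits. In Section~\ref{sec:reals} we turn this into an induction principle for sheaves of continuous functions.

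Section~\ref{sec:line} applies the principle to a refinement of the topology of the real line. The refinement is fine enough to put every proposition in $\Sigma$, and coarse enough that every element of $\RH$ stays constant on intervals. This separates $\RH$ from $\RS$ (Theorem~\ref{thm:separation}).

Section~\ref{sec:interleaving} adapts the interleaving of semi-decisions from \cite{Gilbert} to prove a positive result. If semi-decidable propositions are closed under countable disjunction, then $\RH=\RS$ (Theorem~\ref{thm:positive}). We conclude that none of the three possible equalities above follows from the other two.

Lubarsky's theorem says that one round of adding limits to $\Q$ may not reach $\RH$. In Section~\ref{sec:iteration} we show that the number of rounds can be any nonzero ordinal (Theorem~\ref{thm:length}). Section~\ref{sec:presentations} combines this with a general form of the first model, and shows that no other propositional geometric description succeeds where cuts fail (Theorem~\ref{thm:presentation}).

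\section{Real numbers and their models} \label{sec:reals}

\subsection{Definitions and induction principles}

In this subsection we reason constructively, with unique choice but without countable choice. Existential quantifiers and disjunctions are truncated. As usual, $\RD$ is the set of two-sided cuts of $\Q$ that are bounded, rounded, disjoint and located.

\begin{definition}[Completion] \label{def:completion}
For $S\subseteq\RD$ let
\[ L(S)\coloneqq\{x:\RD \mid \exists a:\N\to S,\ \forall n,\ |x-a_n|<2^{-n}\}. \]
Then $\RC\coloneqq L(\Q)$, and $\RH$ is the least subset $S$ of $\RD$ such that $\Q\subseteq S$ and $L(S)\subseteq S$.
\end{definition}

\begin{definition}[Sierpi\'nski-valued cuts] \label{def:sigma}
A proposition $P$ is \emph{semi-decidable} when there exists $s:\N\to\{0,1\}$ such that $P\leftrightarrow\exists n,\ s_n=1$. The set $\Sigma$ is the least set of propositions that contains $\bot$ and $\top$ and is closed under countable disjunction. In particular it contains the semi-decidable propositions. We put
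\[ \RS\coloneqq\{x:\RD\mid \forall q:\Q,\ (q<x)\in\Sigma \wedge (x<q)\in\Sigma\}. \]
\end{definition}

These definitions agree with the higher inductive ones. Booij \cite{Booij} proves that the reals of \cite[\S 11.3]{HoTT} form the least Cauchy complete subset of $\RD$ containing $\Q$. He also proves that, given propositional resizing, this subset has the universal property of the higher inductive-inductive type. Escard\'o \cite{Escardo} proves the corresponding statements for $\Sigma$ and the initial $\sigma$-frame. The type $\mathbf{1}_\bot$ of \cite[\S 5]{Gilbert} embeds in the propositions with image $\Sigma$. The inclusion $\RH\subseteq\RS$ is proved in the same section of \cite{Gilbert}; see also \cite[\S 11.4]{HoTT}.

\subsection{Topological models}

We study models in classical set theory with choice. Let $X$ be a topological space and $\Sh(X)$ its topos of sheaves. We use the following standard facts \cite{FourmanHyland,MacLaneMoerdijk}, where $V$ is an open subset of $X$.
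\begin{itemize}
\item Propositions over $V$ are the open subsets of $V$, and countable disjunction is union.
\item $\RD(V)$ is the set of continuous functions $f:V\to\R$. The truth value of $f<g$ is $\{v\mid f(v)<g(v)\}$.
\item Sections of $\Q$ and of $\{0,1\}$ are the locally constant functions with values in these sets.
\item A section of $\N\to S$ over $V$ is a sequence of elements of $S(V)$.
\item An existential statement holds over $V$ when every point of $V$ has an open neighbourhood over which there is a witness. A negation $\neg P$ holds when $P$ holds over no nonempty open set.
\end{itemize}
Thus an open set $U\subseteq V$ is semi-decidable over $V$ exactly when every point of $V$ has an open neighbourhood $V'\subseteq V$ such that $U\cap V'$ is a countable union of clopen subsets of $V'$. This property is preserved by preimages under continuous maps.

Similarly, let $S$ be a subsheaf of $\RD$. Then $f\in L(S)(V)$ exactly when every point of $V$ has an open neighbourhood $V'\subseteq V$ on which $f$ is a uniform limit of elements of $S(V')$. In particular each $\RH(V)$ is closed under uniform limits.

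\begin{remark} \label{rmk:hott}
Shulman \cite{Shulman} shows that, given inaccessible cardinals for the universes, every Grothendieck $\infty$-topos models type theory with univalent universes and propositional resizing. The sets in the $\infty$-topos of sheaves on $X$ form $\Sh(X)$. By the results of Booij and Escard\'o, this model contains the free completion of $\Q$ and the initial $\sigma$-frame, with computation rules holding as propositional equalities. Statements about consistency and provability below refer to homotopy type theory in this form.
\end{remark}

\begin{lemma}[Induction on sections] \label{lem:induction}
Let $S$ be a subsheaf of $\RD$ such that every $S(V)$ contains the rational constants and is closed under uniform limits. Then $\RH\subseteq S$.
\begin{proof}
A section of $\Q$ or of $L(S)$ is locally in $S$, hence in $S$. So $\Q\subseteq S$ and $L(S)\subseteq S$ hold in $\Sh(X)$.
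\end{proof}
\end{lemma}

\begin{definition}[Stages] \label{def:stages}
By recursion on ordinals of the metatheory, define subsheaves of $\RD$ by
\[ \Lev0\coloneqq\Q,\qquad \Lev{\alpha+1}\coloneqq L(\Lev\alpha),\qquad \Lev\lambda\coloneqq\bigcup_{\alpha<\lambda}\Lev\alpha\quad\text{for limit }\lambda . \]
The union is taken among subsheaves, so a section of $\Lev\lambda$ is one that lies locally in an earlier stage.
\end{definition}

The stages increase and are contained in $\RH$. As $\RD$ has only a set of subsheaves, there is a least $\alpha$ with $\Lev{\alpha+1}=\Lev\alpha$, and then $\Lev\alpha=\RH$. We call this $\alpha$ the \emph{closure ordinal} of $X$.

\begin{lemma}[Pullback] \label{lem:pullback}
Let $m:W\to V$ be a continuous map between open subsets of two spaces. If $f\in\Lev\alpha(V)$ then $f\circ m\in\Lev\alpha(W)$. If $f\in\RH(V)$ then $f\circ m\in\RH(W)$.
\begin{proof}
The first claim is by induction on $\alpha$. Composition with $m$ preserves locally constant functions and uniform limits, and $m^{-1}$ takes open covers to open covers. The second claim follows because $\RH$ is one of the stages.
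\end{proof}
\end{lemma}

\section{Refinements of the real line} \label{sec:line}

\subsection{Definition and continuity}

We enlarge the topology of $\R$ by allowing a neighbourhood to omit a small set. Topologies of this kind are classical, as is the content of Lemma~\ref{lem:continuity} \cite{Njastad,JankovicHamlett}. In this section \emph{interval} means nonempty open interval, and $\partial U$ is always the Euclidean boundary of $U$.

\begin{definition}[Refined lines] \label{def:line}
Let $\mathcal I$ be either the family of countable closed subsets of $\R$, or the family of nowhere dense closed subsets of $\R$. For $x\in\R$, $\varepsilon>0$ and $A\in\mathcal I$, put
\[ B(x,\varepsilon,A)\coloneqq\{x\}\cup\big((x-\varepsilon,x+\varepsilon)\setminus A\big). \]
The space $\XI$ is the set $\R$, in which $V$ is open when every $x\in V$ has some $B(x,\varepsilon,A)\subseteq V$. We write $\Xc$ and $\Xn$ for the two cases.

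The \emph{pieces} of $B(x,\varepsilon,A)$ are the countably many component intervals of $(x-\varepsilon,x+\varepsilon)\setminus A$.
\end{definition}

Since $\mathcal I$ is closed under finite unions, this is a topology. It refines the Euclidean topology, so the identity function is a global section $\xi$ of $\RD$. Each $B(x,\varepsilon,A)$ is open because $A$ is closed. Every nonempty open set contains an interval, because the members of $\mathcal I$ are nowhere dense.

\begin{lemma} \label{lem:continuity}
Let $J$ be an interval. If $f:J\to\R$ is continuous for the topology of $\XI$, then it is continuous for the Euclidean topology.
\begin{proof}
Let $x\in J$ and $\eta>0$. Choose $\varepsilon$ and $A$ such that $(x-\varepsilon,x+\varepsilon)\subseteq J$ and $|f-f(x)|<\eta$ on $B(x,\varepsilon,A)$. The set of $y\in(x-\varepsilon,x+\varepsilon)$ with $|f(y)-f(x)|>\eta$ is open in $\XI$ and contained in $A$. It contains no interval, so it is empty.
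\end{proof}
\end{lemma}

\begin{corollary} \label{cor:countable-range}
A section of $\RD$ over an interval is constant if it takes only countably many values.
\begin{proof}
By Lemma~\ref{lem:continuity} and the intermediate value theorem.
\end{proof}
\end{corollary}

\subsection{The Sierpi\'nski type}

\begin{lemma} \label{lem:semidecidable}
Let $U\subseteq V$ be open in $\XI$. Then $U$ is semi-decidable over $V$ if and only if for every $x\in V$ there are $\varepsilon>0$ and $A\in\mathcal I$ such that $\partial U\cap(x-\varepsilon,x+\varepsilon)\subseteq A$.
\begin{proof}
Suppose $U$ is semi-decidable and $x\in V$. Choose $B=B(x,\varepsilon,A)\subseteq V$ such that $U\cap B$ is a union of clopen subsets of $B$. By Corollary~\ref{cor:countable-range}, the characteristic function of a clopen set is constant on each piece of $B$. So each piece is contained in $U$ or disjoint from $U$, and does not meet $\partial U$.

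Conversely, suppose the condition holds and let $x\in V$. If $x\in U$, then $U$ itself is a suitable neighbourhood. Otherwise take $\varepsilon$ and $A$ as in the condition. By shrinking $\varepsilon$ and enlarging $A$, we may assume that $B=B(x,\varepsilon,A)\subseteq V$ and that $A$ contains the countable closed set $\{x\}\cup\{x\pm2^{-k}\mid k\in\N\}$.

Now $x$ is at positive distance from each piece, so each piece is clopen in $B$. A piece avoids $\partial U$, so it is contained in $U$ or disjoint from $U$. Since $x\notin U$, the set $U\cap B$ is a countable union of pieces.
\end{proof}
\end{lemma}

\begin{lemma} \label{lem:sigma-all}
In $\Sh(\Xc)$ every proposition is a countable disjunction of semi-decidable propositions. Hence $\Sigma=\Prop$ and $\RS=\RD$.
\begin{proof}
The boundary of $B(x,\varepsilon,A)$ is contained in $A\cup\{x\pm\varepsilon\}$, so this set is semi-decidable by Lemma~\ref{lem:semidecidable}.

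Let $U$ be open, and choose $B_x=B(x,\varepsilon_x,A_x)\subseteq U$ for each $x\in U$. There is a countable $C\subseteq U$ such that the intervals $(x-\varepsilon_x,x+\varepsilon_x)$ with $x\in C$ cover $U$. The sets $B_x$ with $x\in C$ then cover $U$, except for a subset $C'$ of the countable set $\bigcup_{x\in C}A_x$. So $U=\bigcup_{x\in C\cup C'}B_x$.
\end{proof}
\end{lemma}

\subsection{The completion}

\begin{definition}[Flat function] \label{def:flat}
Let $V$ be open in $\Xc$. A function $f\in\RD(V)$ is \emph{flat} when it is constant on every interval contained in $V$.
\end{definition}

The next lemma is where the countability of the omitted sets is essential.

\begin{lemma} \label{lem:flat-sheaf}
The flat functions form a subsheaf of $\RD$.
\begin{proof}
Flatness is preserved by restriction. Suppose $f\in\RD(V)$ is flat on each member of an open cover of $V$, and let $J\subseteq V$ be an interval.

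For $x\in J$, choose $B(x,\varepsilon,A)$ inside a member of the cover, with $(x-\varepsilon,x+\varepsilon)\subseteq J$. The function $f$ is constant on each piece and $A$ is countable, so $f$ takes countably many values on $(x-\varepsilon,x+\varepsilon)$. Countably many such intervals cover $J$. By Corollary~\ref{cor:countable-range}, $f$ is constant on $J$.
\end{proof}
\end{lemma}

\begin{lemma} \label{lem:flat-completion}
In $\Sh(\Xc)$, both $\RC$ and $\RH$ are the sheaf of flat functions.
\begin{proof}
Constants are flat, and so are uniform limits of flat functions. By Lemmas~\ref{lem:induction} and~\ref{lem:flat-sheaf}, every section of $\RH$ is flat. It remains to show that a flat function $f$ on $V$ is in $\RC(V)$.

Let $x\in V$ and choose $B=B(x,\varepsilon,A)\subseteq V$. Given $\eta>0$, pick a rational $r$ with $|f(x)-r|<\eta$. Define $g:B\to\Q$ to be $r$ wherever $|f-r|<\eta$. This is an open neighbourhood of $x$. As $f$ is constant on each piece, the rest of $B$ is a union of pieces. On each of these let $g$ be a rational constant within $\eta$ of $f$.

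Then $g$ is locally constant and $|f-g|<\eta$ on $B$. Since $B$ does not depend on $\eta$, we have $f|_B\in\RC(B)$.
\end{proof}
\end{lemma}

\begin{theorem} \label{thm:separation}
The following statements hold together in $\Sh(\Xc)$.
\begin{enumerate}
\item $\RC=\RH$, $\Sigma=\Prop$ and $\RS=\RD$.
\item There is a real $\xi$ such that $q<\xi$ and $\xi<q$ are semi-decidable for every rational $q$, and $\xi\notin\RH$.
\item Every function $\RS\to\RH$ is constant.
\end{enumerate}
\begin{proof}
The first statement is Lemmas~\ref{lem:sigma-all} and~\ref{lem:flat-completion}.

For the second, the truth values of $q<\xi$ and $\xi<q$ have boundary $\{q\}$, so Lemma~\ref{lem:semidecidable} applies. The identity is not flat on any nonempty open set, since such a set contains an interval.

For the third, let $F:\RD\to\RH$ be a morphism of sheaves over an open set $V$, and let $f,g\in\RD(V)$. We must show that $F(f)=F(g)$. Let $J\subseteq V$ be an interval. Choose intervals $J_0,J_1\subseteq J$ and a Euclidean continuous $\theta:J\to[0,1]$ that is $0$ on $J_0$ and $1$ on $J_1$. Put $h\coloneqq(1-\theta)f+\theta g\in\RD(J)$.

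As $F$ commutes with restriction, $F(h)$ agrees with $F(f)$ on $J_0$ and with $F(g)$ on $J_1$. All three functions are flat, hence constant on $J$. So $F(f)=F(g)$ on $J$. The open set where $F(f)$ and $F(g)$ differ therefore contains no interval, and is empty.
\end{proof}
\end{theorem}

\begin{corollary} \label{cor:separation}
It is consistent with homotopy type theory that $\RH$ and $\RS$ are not equivalent, even as bare types, and that the inclusion $\Q\to\RH$ has no extension to $\RS$.
\begin{proof}
An equivalence or an extension would be a nonconstant function $\RS\to\RH$. Apply Theorem~\ref{thm:separation} and Remark~\ref{rmk:hott}.
\end{proof}
\end{corollary}

In particular the Lipschitz extension theorem of \cite{Gilbert}, which extends maps from $\Q$ into any Cauchy complete space, cannot be proved for $\RS$.

\section{Interleaving} \label{sec:interleaving}

In the model above every proposition is a countable disjunction of semi-decidable ones. We now show that no separation is possible if such disjunctions are themselves semi-decidable. Up to and including Corollary~\ref{cor:kripke} we reason constructively.

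\subsection{The staircase}

We use a version of Cantor's function. For each dyadic rational $d$, fix an interval $I_d=(a_d,b_d)$ with rational endpoints as follows. For an integer $k$ let $I_k\coloneqq(k-\frac14,k+\frac14)$. If $d$ is the midpoint of consecutive multiples $d'<d''$ of $2^{-n}$, let $I_d$ be the middle third of $(b_{d'},a_{d''})$. Then $d<e$ implies $b_d<a_e$.

\begin{definition}[Staircase] \label{def:staircase}
For $x:\RD$ define $c(x)$ by
\[ q<c(x)\coloneqq\exists d,\ q<d\wedge a_d<x, \qquad\qquad c(x)<q\coloneqq\exists d,\ d<q\wedge x<b_d . \]
\end{definition}

\begin{lemma} \label{lem:staircase}
$c(x)$ is a Dedekind real. If $a_d<x$ then $d\le c(x)$, and if $x<b_d$ then $c(x)\le d$. Moreover $|c(x)-x|<2$.
\begin{proof}
Roundedness is immediate. If $q<c(x)$ and $c(x)<q$, there are $e<q<d$ with $a_d<x<b_e$, contradicting $b_e<a_d$. For locatedness, given $q<r$ take a dyadic $d$ strictly between them, and use that $a_d<x$ or $x<b_d$.

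There exists an integer $k$ with $k-1<x<k+1$, and then $a_{k-1}<x<b_{k+1}$. So the cut is bounded. The two implications follow from the definition. They give $k-1\le c(x)\le k+1$, and hence the last claim.
\end{proof}
\end{lemma}

Gilbert \cite{Gilbert} interleaves two \emph{disjoint} elements of $\Sigma$ to obtain a partial boolean. When binary sequences are given for the two propositions, disjointness is not needed, because we can see which sequence reaches $1$ first. This is the reduction principle of computability theory. The point of the next lemma is that a single such comparison serves for all the intervals $I_d$, since $x$ lies in at most one of them.

Let $a_d<u_d<v_d<b_d$ divide $I_d$ into thirds.

\begin{lemma} \label{lem:race}
Let $x:\RD$. If the two propositions
\[ P\coloneqq\exists d,\ a_d<x<v_d \qquad\text{and}\qquad Q\coloneqq\exists d,\ u_d<x<b_d \]
are semi-decidable, then $c(x)\in\RC$.
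\begin{proof}
The goal is a proposition, so we may fix binary sequences $s$ for $P$ and $t$ for $Q$. If $P\vee Q$ holds, there is a least $n$ such that $s_n=1$ or $t_n=1$. In that case put $w\coloneqq0$ if $s_n=1$, and $w\coloneqq1$ otherwise. Then $w=0$ implies $P$, and $w=1$ implies $Q$.

For each dyadic $d$ we specify a bit $w_d$ by three clauses:
\begin{itemize}
\item if $x<u_d$, then $w_d=0$;
\item if $v_d<x$, then $w_d=1$;
\item if $a_d<x<b_d$, then $w_d=w$. Here $w$ is defined, because $x<v_d$ or $u_d<x$.
\end{itemize}
Locatedness at $a_d<u_d$ and at $v_d<b_d$ shows that some clause applies. The first two clauses exclude each other. If the first and third apply, then $Q$ is false because the intervals $I_e$ are disjoint, so $w=0$. If the second and third apply, then $P$ is false, so $w=1$. By unique choice, the clauses define a function $d\mapsto w_d$.

If $w_d=0$ then $x<b_d$, so $c(x)\le d$. If $w_d=1$ then $a_d<x$, so $d\le c(x)$. Start from a closed interval with integer endpoints containing $c(x)$, and bisect repeatedly, using the bit at the midpoint to select a half containing $c(x)$. This gives rational approximations to $c(x)$ at a known rate.
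\end{proof}
\end{lemma}

\begin{theorem} \label{thm:positive}
If semi-decidable propositions are closed under countable disjunction, then
\[ L(\RC)=\RH=\RS . \]
\begin{proof}
It suffices to prove $\RS\subseteq L(\RC)$. By the hypothesis and the minimality of $\Sigma$, every element of $\Sigma$ is semi-decidable. Semi-decidable propositions are always closed under binary conjunction. So for $x\in\RS$ the propositions $P$ and $Q$ of Lemma~\ref{lem:race} are semi-decidable, and $c(x)\in\RC$.

Both $\RS$ and $\RC$ are closed under multiplication by positive rationals. Hence for $x\in\RS$ the formula
\[ y_n\coloneqq2^{-n-1}\,c(2^{n+1}x) \]
defines a sequence in $\RC$. No choice is involved, since $c$ does not depend on the binary sequences used in Lemma~\ref{lem:race}. By Lemma~\ref{lem:staircase}, $|x-y_n|<2^{-n}$.
\end{proof}
\end{theorem}

\emph{Kripke's schema} is the statement that every proposition is semi-decidable.

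\begin{corollary} \label{cor:kripke}
Kripke's schema implies $L(\RC)=\RH=\RD$.
\begin{proof}
It implies the hypothesis of Theorem~\ref{thm:positive}, and also $\RS=\RD$.
\end{proof}
\end{corollary}

\subsection{Sharpness and independence}

We first check that $L(\RC)$ cannot be replaced by $\RC$ in these results.

\begin{lemma} \label{lem:nwd}
In $\Sh(\Xn)$, Kripke's schema holds and $\xi\notin\RC$.
\begin{proof}
Let $U$ be open in $\Xn$, with Euclidean interior $G$. Every point of $U$ is a Euclidean limit of points of $G$. So $\partial U=\partial G$, which is closed and nowhere dense. By Lemma~\ref{lem:semidecidable}, $U$ is semi-decidable.

If $\xi$ were in $\RC$ over a nonempty open set, it would be a uniform limit of sections of $\Q$ over some interval. Such sections are constant by Corollary~\ref{cor:countable-range}.
\end{proof}
\end{lemma}

Together with Corollary~\ref{cor:kripke}, this gives another proof of Lubarsky's theorem that $\RC$ need not be Cauchy complete.

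Next we consider weakening the hypothesis. The \emph{dominance axiom} says that if $P$ is semi-decidable, and $P$ implies that $Q$ is semi-decidable, then $P\wedge Q$ is semi-decidable. It amounts to a weak choice principle \cite{EscardoKnapp}, and it follows from closure under countable disjunction (see \cite[\S 8.2]{deJong}). It does not suffice for Theorem~\ref{thm:positive}.

\begin{lemma} \label{lem:dominance}
The dominance axiom holds in $\Sh(\Xc)$.
\begin{proof}
Let $U'\subseteq U\subseteq V$ be open, with $U$ semi-decidable over $V$ and $U'$ semi-decidable over $U$. By Lemma~\ref{lem:semidecidable}, $U$ is covered by intervals in each of which $\partial U'$ is countable. Countably many of them suffice, so $\partial U'\cap U$ is countable. Also $\partial U'\setminus U\subseteq\partial U$.

Hence for each $x\in V$ and small enough $\varepsilon$, the closed set $\partial U'\cap[x-\varepsilon,x+\varepsilon]$ is countable. By Lemma~\ref{lem:semidecidable}, $U'$ is semi-decidable over $V$.
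\end{proof}
\end{lemma}

\begin{theorem} \label{thm:independence}
Any two of the equalities $\RC=\RH$, $\RH=\RS$ and $\RS=\RD$ are consistent with the negation of the third.
\begin{proof}
Only the first fails in $\Sh(\Xn)$, by Corollary~\ref{cor:kripke} and Lemma~\ref{lem:nwd}. Only the second fails in $\Sh(\Xc)$, by Theorem~\ref{thm:separation}.

For the third we use the known model $\Sh(\R)$. The clopen subsets of an open $V\subseteq\R$ are the unions of its components. They form a subsheaf of $\Prop$ closed under countable unions, which therefore contains $\Sigma$. So a section of $\RS$ is constant on each component, and lies in $\RC$. The identity function is not locally constant on any nonempty open set.
\end{proof}
\end{theorem}

\section{Iterated completion} \label{sec:iteration}

The models above have closure ordinal $1$ or $2$. Since the limit constructor takes only countably many arguments, one might expect a general bound of $\omega_1$. There is in fact no bound. A.~Miller \cite{Miller} found an analogous phenomenon for the Borel hierarchy in ZF, by different methods.

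We build spaces with two distinguished points that cannot be told apart by the reals of a given stage. The spaces already built are used as edges joining pairs of rationals.

\begin{definition}[The spaces $Y_\beta$] \label{def:Y}
By recursion on $\beta$ we define a space $Y_\beta$ with two distinct isolated points, its lower and upper \emph{poles}.

An \emph{edge} of $Y_\beta$ is a tuple $e=(x,q,r,\gamma)$, where $x\in[0,1]$, $q<r$ are rationals in $[0,1]$, and $\gamma<\beta$. There are three kinds of points:
\begin{itemize}
\item a \emph{vertex} $[q]$ for each rational $q\in[0,1]$;
\item an \emph{apex} $\hat x$ for each real $x\in[0,1]$;
\item a point $(e,y)$ for each edge $e=(x,q,r,\gamma)$ and each $y\in Y_\gamma$ other than the poles.
\end{itemize}
Let $\iota_e:Y_\gamma\to Y_\beta$ send the lower pole to $[q]$, the upper pole to $[r]$, and any other $y$ to $(e,y)$.

For $\varepsilon>0$, the set $N(x,\varepsilon)$ consists of $\hat x$, the vertices $[q]$ with $|q-x|<\varepsilon$, and the images of $\iota_e$ for all edges $e=(x,q,r,\gamma)$ with this first component $x$ and with $|q-x|,|r-x|<\varepsilon$.

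A set $V\subseteq Y_\beta$ is open when $\iota_e^{-1}(V)$ is open for every edge $e$, and every $\hat x\in V$ has some $N(x,\varepsilon)\subseteq V$. The poles of $Y_\beta$ are $[0]$ and $[1]$.
\end{definition}

Any set of poles of $Y_\gamma$ is open, and the images of distinct edges meet only in vertices. It follows that vertices are isolated, that each $\iota_e$ is an open embedding, and that each $N(x,\varepsilon)$ is open.

\begin{lemma} \label{lem:phi}
There is a continuous $\varphi_\beta:Y_\beta\to[0,1]$ that sends the lower pole to $0$ and the upper pole to $1$.
\begin{proof}
By recursion put $\varphi_\beta([q])\coloneqq q$, $\varphi_\beta(\hat x)\coloneqq x$ and $\varphi_\beta(\iota_e\,y)\coloneqq q+(r-q)\varphi_\gamma(y)$ for $e=(x,q,r,\gamma)$. This is continuous on each edge and maps $N(x,\varepsilon)$ into $(x-\varepsilon,x+\varepsilon)$.
\end{proof}
\end{lemma}

\begin{lemma} \label{lem:lower}
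Every $h\in\Lev\beta(Y_\beta)$ takes the same value at the two poles.
\begin{proof}
By induction on $\beta$. We first show that for each $x\in[0,1]$, the function $h$ is constant on the vertices of some $N=N(x,\varepsilon)$.
\begin{itemize}
\item If $\beta=0$, this holds because $h$ is locally constant.
\item If $\beta=\gamma+1$, choose $N$ on which $h$ is a uniform limit of functions $h_n\in\Lev\gamma(N)$. Let $[q],[r]\in N$ with $q<r$, and put $e\coloneqq(x,q,r,\gamma)$. Then $h_n\circ\iota_e\in\Lev\gamma(Y_\gamma)$ by Lemma~\ref{lem:pullback}. The induction hypothesis gives $h_n([q])=h_n([r])$, and so $h([q])=h([r])$.
\item If $\beta$ is a limit, choose $N$ and $\gamma<\beta$ with $h|_N\in\Lev\gamma(N)$, and apply the same argument to $h$ itself.
\end{itemize}
Call this constant value $k(x)$. Since the rationals are dense, $k$ is a locally constant function on the Euclidean interval $[0,1]$. Hence $h([0])=k(0)=k(1)=h([1])$.
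\end{proof}
\end{lemma}

\begin{lemma} \label{lem:upper}
In $\Sh(Y_\beta)$ we have $\Lev{\beta+1}=\RD$.
\begin{proof}
By induction on $\beta$. Near a vertex, a continuous function is constant and so lies in $\Lev1$. Near a point of an edge $(x,q,r,\gamma)$, it lies in $\Lev{\gamma+1}\subseteq\Lev\beta$ by the induction hypothesis.

It remains to treat a continuous function $f$ on $N=N(x,\varepsilon)$. Given $\eta>0$, we find $g\in\Lev\beta(N)$ with $|f-g|\le\eta$. Pick a rational $r$ with $|f(\hat x)-r|<\eta$.

If $\beta=0$, let $g$ be $r$ wherever $|f-r|<\eta$. The remaining points of $N$ are isolated, and at each of them we choose a rational within $\eta$ of $f$. Then $g$ is locally constant.

If $\beta>0$, put $g\coloneqq\max(f-\eta,\min(r,f+\eta))$. This function is continuous, and equal to $r$ near $\hat x$. Every other point of $N$ is a vertex or lies on an edge, so $g$ is in $\Lev\beta$ near that point by the first paragraph. Hence $g\in\Lev\beta(N)$.
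\end{proof}
\end{lemma}

\begin{theorem} \label{thm:length}
For every ordinal $\alpha\ge1$ there is a space with closure ordinal exactly $\alpha$, over which $\RH=\RD$.
\begin{proof}
If $\alpha=\beta+1$, take $Y_\beta$. By Lemmas~\ref{lem:phi}, \ref{lem:lower} and~\ref{lem:upper}, we have $\varphi_\beta\notin\Lev\beta(Y_\beta)$ and $\Lev{\beta+1}=\RD$.

If $\alpha$ is a limit, take the disjoint sum of the $Y_\beta$ for $\beta<\alpha$. Every continuous function lies locally in a stage below $\alpha$, so $\Lev\alpha=\RD$. The summand $Y_\beta$ shows that $\Lev\beta\ne\Lev{\beta+1}$.
\end{proof}
\end{theorem}

We can also make the equalities between stages false, and not just fail to be valid.

\begin{corollary} \label{cor:negation}
In sheaves on the product space $Y_\beta^{\N}$, the statement $\neg(\Lev\gamma=\RH)$ holds for every $\gamma\le\beta$.
\begin{proof}
Let $V$ be a nonempty open set. It contains a nonempty basic open set that does not constrain some coordinate $n$. Fixing the other coordinates gives a continuous $m:Y_\beta\to V$ such that $\mathrm{pr}_n\circ m$ is the identity. By Lemma~\ref{lem:pullback}, the function $\varphi_\beta\circ\mathrm{pr}_n$ is in $\RH(V)$. It is not in $\Lev\beta(V)$, because its composite with $m$ is $\varphi_\beta$.
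\end{proof}
\end{corollary}

\section{Presentations of real numbers} \label{sec:presentations}

Cuts are only one way to describe a real by a family of truth values. One could hope that some richer description, with its truth values in $\Sigma$, yields exactly $\RH$. We now rule this out for all descriptions of the following kind.

\subsection{Geometric presentations}

A \emph{geometric formula} over a set of propositional letters is a disjunction, of any size, of finite conjunctions of letters.

\begin{definition}[Presentation] \label{def:presentation}
A \emph{presentation} $T$ consists of the following data in the metatheory:
\begin{itemize}
\item a set $G$ of letters, and a subset $G_0\subseteq G$;
\item a set of axioms, each an implication between geometric formulas;
\item geometric formulas $\lambda_q$ and $\rho_q$ for $q\in\Q$, such that in every two-valued model of the axioms, $\{q\mid\lambda_q\}$ and $\{q\mid\rho_q\}$ are the lower and upper halves of a Dedekind cut.
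\end{itemize}
In $\Sh(X)$, the subsheaf $\RT\subseteq\RD$ consists of the cuts defined by those models $G\to\Prop$ of the axioms that send $G_0$ into $\Sigma$.
\end{definition}

The theory of cuts presents $\RD$ when $G_0=\emptyset$, and $\RS$ when $G_0=G$. The theory of a rational Cauchy sequence with a fixed rate, with letters ``$a_n=q$'', presents $\RC$. Other examples are signed-digit expansions, Cauchy filters of rational intervals, and partial or multivalued sequences of rational approximations whose graphs take values in $\Sigma$.

\begin{lemma} \label{lem:presentation}
For every presentation $T$ there are a space $Z$, a continuous $\delta:Z\to\R$ and a family $\mathcal U$ of open subsets of $Z$ with the following property. Over any space, the sections of $\RT$ are the functions that are locally of the form $\delta\circ m$, where $m:V\to Z$ is continuous and $m^{-1}(U)\in\Sigma(V)$ for all $U\in\mathcal U$.
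\begin{proof}
Let $Z$ be the set of two-valued models, with the topology generated by the sets $U_g\coloneqq\{z\mid z\models g\}$ for $g\in G$. Let $\mathcal U\coloneqq\{U_g\mid g\in G_0\}$, and let $\delta(z)$ be the real defined by $z$. Geometric formulas define open subsets of $Z$, so $\delta$ is continuous.

An assignment of an open set $V_g\subseteq V$ to each letter satisfies the axioms exactly when it does so at each point of $V$, because unions and finite intersections of open sets are computed pointwise. So models over $V$ correspond to continuous maps $m:V\to Z$, with $V_g=m^{-1}(U_g)$. The cut of such a model is $\delta\circ m$.
\end{proof}
\end{lemma}

\subsection{Moving propositions into \texorpdfstring{$\Sigma$}{Sigma}}

We generalize Section~\ref{sec:line}. Starting from any space $Z$, we put all its open sets into $\Sigma$, without putting any more of its continuous functions into $\RH$. Each open set is first written as $y>0$ for a new real variable $y$, and the topology is then refined only in the direction of $y$.

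\begin{definition}[The space $Z'$] \label{def:cover}
Let $H$ be the set $[0,\infty)$, in which $O$ is open when $O\setminus\{0\}$ is open in $\Xc$ and, if $0\in O$, some $[0,\varepsilon)$ is contained in $O$. For a space $Z$ with set of opens $\mathcal O(Z)$, let
\[ Z'\coloneqq\{(z,y)\in Z\times H^{\mathcal O(Z)}\mid \forall U\in\mathcal O(Z),\ (y_U>0\leftrightarrow z\in U)\}, \]
with the topology induced by the product topology. Let $p:Z'\to Z$ be the projection.
\end{definition}

\begin{lemma} \label{lem:cover-sigma}
For every open $U\subseteq Z$ we have $p^{-1}(U)\in\Sigma(Z')$.
\begin{proof}
The set $(2^{-n},\infty)$ is semi-decidable over $H$. Indeed it misses a neighbourhood of $0$, and over $(0,\infty)$ Lemma~\ref{lem:semidecidable} applies. Its preimage under the coordinate map $y_U:Z'\to H$ is therefore semi-decidable. The union of these preimages is $p^{-1}(U)$.
\end{proof}
\end{lemma}

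\begin{definition}[Box] \label{def:box}
A \emph{box} with \emph{base} $W\in\mathcal O(Z)$ is a set $K=Z'\cap(W\times\prod_UJ_U)$ such that
\begin{itemize}
\item each $J_U$ is a nonempty open interval in $(0,\infty)$, or a set $[0,b)$ with $0<b\le\infty$;
\item $J_U=[0,\infty)$ for all but finitely many $U$;
\item $W\subseteq U$ whenever $0\notin J_U$.
\end{itemize}
\end{definition}

A box is open. For $z\in W$, its fibre over $z$ is the product of the nonempty open intervals $J_U\setminus\{0\}$ for $U\ni z$, the other coordinates being $0$. In particular $p(K)=W$.

\begin{lemma} \label{lem:small-box}
If $O\subseteq Z'$ is open and $z\in p(O)$, then $O$ contains a box whose base contains $z$.
\begin{proof}
Choose $(z,y)\in O$ and a basic neighbourhood $Z'\cap(W_0\times\prod_UO_U)\subseteq O$ of this point. If $O_U=H$, put $J_U\coloneqq[0,\infty)$. For each of the finitely many other $U$, choose $J_U\subseteq O_U$ of the form $[0,b)$ if $y_U=0$, and a nonempty open interval in $(0,\infty)$ if $y_U>0$. In the second case $J_U$ need not contain $y_U$, but we do have $z\in U$. Take as base the intersection of $W_0$ with those $U$ for which $0\notin J_U$.
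\end{proof}
\end{lemma}

\begin{lemma} \label{lem:fibres}
Let $K$ be a box with base $W$, and let $h\in\RH(K)$. There is a unique function $h_K:W\to\R$ such that $h=h_K\circ p$ on $K$.
\begin{proof}
We show that $h$ is constant on the fibre over each $z\in W$. Fix a point of this fibre and an open set $U\ni z$. Varying the coordinate $y_U$ gives a continuous map from the interval $J_U\setminus\{0\}$, with the topology of $\Xc$, into $K$. By Lemmas~\ref{lem:pullback} and~\ref{lem:flat-completion}, the composite of this map with $h$ is constant.

So $h$ agrees at any two points of the fibre that differ in finitely many coordinates. The points that differ from a given one in finitely many coordinates are dense in the fibre, and $h$ is continuous.
\end{proof}
\end{lemma}

\begin{theorem} \label{thm:descent}
Let $f:Z\to\R$ be continuous. Then $f\circ p\in\RH(Z')$ if and only if $f\in\RH(Z)$.
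\begin{proof}
One direction is Lemma~\ref{lem:pullback}. For the other we use induction on sections. For $V$ open in $Z'$, let $S(V)$ be the set of $h\in\RH(V)$ such that $h_K\in\RH(p(K))$ for every box $K\subseteq V$.

The set $S(V)$ contains the rational constants. If $h_n\to h$ uniformly on $V$, then $(h_n)_K\to h_K$ uniformly on $p(K)$. So $S(V)$ is closed under uniform limits.

The definition is stable under restriction. Suppose that $h\in\RD(V)$ is in $S(V_i)$ for each member of an open cover of $V$, so that in particular $h\in\RH(V)$. Let $K\subseteq V$ be a box and $z\in p(K)$. Then $z\in p(K\cap V_i)$ for some $i$. By Lemma~\ref{lem:small-box} there is a box $K'\subseteq K\cap V_i$ with $z\in p(K')$. On the open set $p(K')$ we have $h_K=h_{K'}$, which is a section of $\RH$. So $h_K$ is locally in $\RH$, hence in $\RH$. This shows that $S$ is a subsheaf.

By Lemma~\ref{lem:induction}, $S=\RH$. Finally, $Z'$ is itself a box with base $Z$, and $(f\circ p)_{Z'}=f$.
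\end{proof}
\end{theorem}

\subsection{The completion has no presentation}

\begin{theorem} \label{thm:presentation}
For every presentation $T$ there is a space $X$ such that $\RT=\RH$ is not valid in $\Sh(X)$. More precisely, if $\RT\subseteq\RH$ holds over every space, then there is an ordinal $\beta$ such that $\RT\subseteq\Lev\beta$ holds over every space.
\begin{proof}
Suppose that $\RT\subseteq\RH$ holds over every space, and take $Z$ and $\delta$ from Lemma~\ref{lem:presentation}. By Lemma~\ref{lem:cover-sigma}, $\delta\circ p$ is in $\RT(Z')$, hence in $\RH(Z')$. By Theorem~\ref{thm:descent}, $\delta\in\RH(Z)$. So $\delta\in\Lev\beta(Z)$, where $\beta$ is the closure ordinal of $Z$.

Over any space, a section of $\RT$ is locally of the form $\delta\circ m$. It therefore lies in $\Lev\beta$ by Lemma~\ref{lem:pullback}, which proves the second claim. For the first, note that $\varphi_\beta$ is in $\RH(Y_\beta)$ by Lemma~\ref{lem:upper}, and not in $\Lev\beta(Y_\beta)$ by Lemma~\ref{lem:lower}.
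\end{proof}
\end{theorem}

\section{Conclusion} \label{sec:conclusion}

Homotopy type theory does not prove that its Cauchy reals are the Dedekind cuts with values in the Sierpi\'nski type. The two can differ even when the quotient reals are complete and the dominance axiom holds, while they agree if semi-decidable propositions are closed under countable disjunction. Generating the completion can take any nonzero ordinal number of steps. A propositional geometric presentation that produces only elements of the completion is confined to a fixed number of these steps, so no such presentation can replace the inductive definition.

\end{document}
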